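\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\eps}{\epsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}

\title{Lines on smooth hypersurfaces of degree\\ less than the characteristic}
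\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for each $n$ and all large $d$, the lines on a smooth degree $d$ hypersurface in $\PP^n$
form a family of dimension at most $n-3$, in every characteristic $p>d$. This is the Beheshti-Starr
bound, which fails when $d=p+1$. We deduce it from a generic smoothness theorem for degree $e$ rational curves
on varieties cut out by equations of degree less than $p/e$. That theorem is proved by
constructing algebraic leaves for the foliation attached to an inseparable evaluation map.
\end{abstract}

\maketitle

\section{Introduction}

The dimension of the scheme $F(X)$ of lines on a smooth degree $d$ hypersurface $X\subset\PP^n$
was predicted by Debarre \cite{De} and de Jong for $d\le n$, and by Beheshti and Starr for $d\ge n$
(cf. \cite{LT}). Together, their conjectures say that
\begin{equation}\label{bound}
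\dim F(X)\le \max\{\,n-3,\ 2n-d-3\,\}.
\end{equation}
In characteristic zero, the case $d\le \min\{n,8\}$ was proved by Beheshti \cite{Be1,Be2}, the case
$n\ge 2d-4$ by Beheshti-Riedl \cite{BR}, and the general case recently by Yu \cite{Yu}.
Yu's proof relies on generic smoothness of the map from a family of lines to the variety it sweeps out.

In characteristic $p$, both generic smoothness and \eqref{bound} fail for Fermat hypersurfaces
of degree $p+1$. One expects \eqref{bound} to hold whenever $p\ge d$ (cf. \cite{De,BMR}).
Spreading out Yu's theorem gives it only for $p$ above an unspecified function of $n$ and $d$.
In this paper, we show that the dependence on $d$ is just the inequality $p>d$.

\begin{theo}\label{main}
For every $n\ge 3$ there is an integer $p_0(n)$ such that \eqref{bound} holds for every smooth
degree $d$ hypersurface in $\PP^n$ in characteristic $p$, provided $p>d$ and $p\ge p_0(n)$.

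In particular, if $d\ge\max\{n,p_0(n)\}$, then $\dim F(X)\le n-3$ in every characteristic $p>d$.
\end{theo}

The value $n-3$ is attained. The Theorem does not give the whole of the expected statement.
It leaves open the case $d=p$ and, for each $n$, the finitely many primes below $p_0(n)$.
Our $p_0(n)$ is very large, so the new cases all lie in the range $d>n$.

\medskip
The Theorem comes from a result that needs no smoothness and applies to curves of any degree.
For a closed subset $A\subset\Af^N$, we form the space of polynomial curves
$$
\cP_e(A)=\{\,x=(x_1(t),\ldots,x_N(t))\mid \deg x_i\le e,\ x(\Af^1)\subset A\,\}.
$$

\begin{theo}\label{sep}
For all $N,e\ge 1$ there is an integer $p_0(N,e)$ with the following property. Suppose $p\ge p_0(N,e)$,
and suppose $A\subset\Af^N$ is the zero set of polynomials of degree at most $d$, where $de<p$.
Then for every irreducible component $Z$ of $\cP_e(A)$, the evaluation map
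$$
\ev_0: Z\lra A,\quad x\mapsto x(0),
$$
is separable.
\end{theo}

\begin{coro}\label{free}
Let $X\subset \PP^n$ be a smooth variety that is the zero set of forms of degree at most $d$.
Suppose $de<p$ and $p\ge p_0(n+1,e)$. If a component of the space of degree $e$ morphisms $\PP^1\to X$
sweeps out a dense subset of $X$, then its general member is free.
\end{coro}

For every $e$, the Corollary fails when $de=p+1$. Also, the constant $p_0(N,1)$ in Theorem \ref{sep}
must grow at least exponentially with $N$. These examples are in Subsection \ref{examples}.

\medskip
Here is the plan of the proof of Theorem \ref{sep}. The kernels of the differentials of the maps
$x\mapsto x(\tau)$, for varying $\tau$, generate a foliation on $Z$. In characteristic $p$ its leaves
are a priori only infinitesimal. We show that the curves in such a leaf lie on an algebraic variety $\Lambda$
of the correct dimension, whose degree is bounded in terms of $N$ and $e$ alone.
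An equation of $A$ then vanishes on the Frobenius neighborhood of a point of $\Lambda$.
Since it has degree less than $p$ on each curve, this vanishing passes from curve to curve without any loss,
and the equation vanishes identically near that point.
Thus the kernel of $d\ev_\tau$ is tangent to the reduced fibers of $\ev_\tau$.

Earlier work in positive characteristic concerns the Fano range. Collino studied lines on quartic threefolds
\cite{Co}. Starr, Tian and Zong produced free lines on hypersurfaces of index at least two when $p>d$ \cite{STZ}.
Beheshti, Mukhopadhyay and Riedl proved that $F(X)$ is irreducible of the expected dimension
when $p\ge d$ and $n\ge 2d+1$ \cite{BMR}.

Several of our tools have well-known models. The use of foliations to study inseparable maps
is classical (cf. \cite{Ek}). Proving that leaves are algebraic by counting jets is the method of
Bogomolov-McQuillan \cite{BM} and Bost \cite{Bo}. Our bound on the number of jets is an infinitesimal form of
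the multiplicity estimates along chains of rational curves of Nadel \cite{Na}, Campana \cite{Ca} and
Koll\'ar-Miyaoka-Mori \cite{KMM}. The passage from curve to curve is an analogue of Hwang's argument for
log canonical thresholds \cite{Hw}, with Frobenius roots \cite{BMS} in place of multiplier ideals.
The step from separability to \eqref{bound} is Yu's comparison of two bounds for the degree of a Gauss map
\cite{Yu}. We include a short proof of it that works in any characteristic.

\medskip
\noindent
{\bf Conventions}.
We work over an algebraically closed field $\kk$ of characteristic $p>0$. Varieties and curves are integral, and
irreducible components carry their reduced structure. A morphism of varieties is {\sl separable} if the generic
rank of its differential equals the dimension of its image. A morphism $f:\PP^1\to X$ is {\sl free} if $f^*T_X$
is globally generated. A derivation of a field $K$ acts on $K(t)$ by fixing $t$ as a constant. Derivations of power series
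rings are continuous. For an ideal $\fa$, we write $\fa^{[p]}$ for the ideal generated by the $p$-th powers of
its elements, and $\fa^{[1/p]}$ for its Frobenius root (cf. Subsection \ref{roots}).

\section{Polynomial curves and their foliations}

In this section, we attach a foliation to a component of $\cP_e(A)$. We fix $N$, $e$, $A$ and $Z$ as in
Theorem \ref{sep}, and we put $M=N(e+1)$, so that $\cP_e(A)\subset\Af^M$.

\subsection{The evaluation maps}

For $\tau\in\kk$, let $\ev_\tau:Z\to A$ be the map $x\mapsto x(\tau)$. The translations $t\mapsto t+\tau$
form a connected group acting on $\cP_e(A)$, so they preserve $Z$. Hence all $\ev_\tau$ have the same generic fiber
dimension, and their differentials have the same generic rank.

Let $K=\kk(Z)$, let $x\in K[t]^N$ be the generic member of $Z$, and let $T=\Der_\kk(K)$.
The coefficients of $x$ generate $K$. We consider the $K(t)$-linear map
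$$
\theta: T\otimes_K K(t)\lra K(t)^N,\quad \delta\mapsto \delta x,
$$
and define
$$
\cF=\ker\theta,\qquad f=\dim_{K(t)}\cF.
$$
The specialization of $\theta$ at $t=\tau$ is the differential of $\ev_\tau$ at the generic point of $Z$.
Thus the kernel of this differential has dimension $f$, and Theorem \ref{sep} amounts to the statement
\begin{equation}\label{goal}
\text{for some $\tau\in \kk$, the generic fiber of $\ev_\tau$ has dimension at least $f$.}
\end{equation}
From now on we assume $f>0$.

\subsection{The foliation}

\begin{defi}
A derivation in $T$ is elementary if it equals $\delta(\tau)$ for some $\tau\in\kk$ and some polynomial
$\delta(t)\in \cF\cap T[t]$. A bracket of length $\ell$ is a derivation
$[\delta_1,[\delta_2,\ldots,[\delta_{\ell-1},\delta_\ell]\ldots]]$ with all $\delta_i$ elementary.
We let $\cG\subset T$ be the $K$-span of all brackets, and let $L\subset K$ be the subfield killed by $\cG$.
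\end{defi}

We put $g=\dim_K\cG\le M$ and $\cG(t)=\cG\otimes_KK(t)$. Note that $K^p\subset L$.

\begin{lemm}\label{basis}
The space $\cG$ is closed under the Lie bracket, and it has a basis $\beta_1,\ldots,\beta_g$ of brackets of length
at most $g$. Moreover, $\cF\subset\cG(t)$.
\end{lemm}

\begin{proof}
By the Jacobi identity, the $\kk$-span of all brackets is a Lie algebra. By the Leibniz rule, its $K$-span is also closed
under the Lie bracket. Let $\cG_i$ be the $K$-span of the brackets of length at most $i$. If $\cG_i=\cG_{i+1}$, then
$[\delta,\cG_i]\subset\cG_i$ for all elementary $\delta$, so $\cG_i=\cG$. Hence $\cG_g=\cG$.

Finally, $\cF$ is spanned by polynomials $\delta(t)$, and the coefficients of $\delta(t)$ are $\kk$-linear
combinations of its values.
\end{proof}

Thus $\theta|_{\cG(t)}$ has rank $m=g-f$. We number the coordinates so that
\begin{equation}\label{indep}
\text{the forms $\delta\mapsto\delta x_i$, $1\le i\le m$, are linearly independent on $\cG(t)$.}
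\end{equation}

Let $\cU_i$ be the $K$-span of the compositions of at most $i$ elements of $\cG$. Then
$\cU_i\,\cU_j\subset\cU_{i+j}$. Because $\cG$ is closed under the Lie bracket, we can reorder the factors of a
composition at the cost of shorter ones. So $\cU_i$ is spanned by the ordered monomials of degree at most $i$ in any basis of $\cG$.
The same holds for $\cG(t)$ over $K(t)$.

\section{Algebraic equations of the leaves}

In this section, we find polynomial relations of bounded degree, with coefficients in $L$, among $t$ and the $x_i$.
The equations of $A$ play no role here.

Put $\lambda=2^{M+1}M$. We fix a positive integer $D$, depending only on $N$ and $e$, such that
\begin{equation}\label{count}
\binom{D+i+2}{i+2}>(De+1)\binom{\lambda De+i}{i}\quad\text{for } 0\le i\le N.
\end{equation}
It exists because the two sides have degrees $i+2$ and $i+1$ in $D$. We set $E=De$ and $\nu=\lambda E$, and assume
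\begin{equation}\label{large}
p>M(\nu+1).
\end{equation}

\begin{prop}\label{equations}
For each $j$ with $m<j\le N$, there is a $P_j\in L[t,X_1,\ldots,X_m,X_j]$ of degree at most $D$ such that
$$
P_j(t,x)=0\quad\text{and}\quad \frac{\partial P_j}{\partial X_j}(t,x)\ne 0\quad\text{in } K[t].
$$
\end{prop}

\subsection{Counting jets}

Fix $j$. Let $W$ be the space of polynomials of degree at most $D$ in $\kk[t,X_1,\ldots,X_m,X_j]$.
For $G\in W$ we write
$$
\widehat G=G(t,x)=\sum_{h=0}^E \widehat G_h\,t^h\in K[t].
$$
By the chain rule, $\widehat G$ is killed by $\cF$.

The $K$-vector space $\Hom_\kk(W,K)$ is dual to $K\otimes_\kk W$, and $\kk$-linear operators on $K$ act on it by composition.
We let
$$
H_i\subset\Hom_\kk(W,K)
$$
be the $K$-span of the maps $G\mapsto Q\widehat G_h$, for $Q\in\cU_i$ and $0\le h\le E$.
Clearly $\cU_aH_i\subset H_{i+a}$.

\begin{lemm}\label{jets}
We have $\dim_K H_i\le (E+1)\binom{i+m}{m}$.
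\end{lemm}

\begin{proof}
Choose $\partial_1,\ldots,\partial_m\in\cG$ whose images form a basis of $\cG(t)/\cF$. Complete them to a basis of $\cG(t)$
by a basis of $\cF$, placed last. An ordered monomial that involves an element of $\cF$ kills every $\widehat G$. So for each
$Q\in\cU_i$ there are $c_\alpha\in K(t)$ with
$$
Q\widehat G=\sum_{|\alpha|\le i}c_\alpha\,\partial^\alpha\widehat G\quad\text{for all } G\in W.
$$
Consequently, an element of $K\otimes_\kk W$ killed by the maps $G\mapsto\partial^\alpha\widehat G_h$, for $|\alpha|\le i$ and
$h\le E$, is killed by all of $H_i$. These maps therefore span $H_i$.
\end{proof}

\subsection{The jets stabilize}

The next Lemma is useful because its conclusion does not depend on the exponent.

\begin{lemm}\label{step}
Let $\delta$ be elementary. Then $\delta^aH_i\subset H_{i+E}$ for all $a,i\ge 0$.
\end{lemm}

\begin{proof}
Write $\delta=\delta(\tau)$ with $\delta(t)\in\cF\cap T[t]$. Let $\cA$ be the $K[t]$-span of the compositions of at most $i+E$
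operators from $\cG\cup\{\partial_t\}$, acting on $K[t]$. Let $H'$ be the $K$-vector space of maps
$$
G\mapsto (Q\widehat G)(\tau),\qquad Q\in\cA.
$$
Then $H'\subset H_{i+E}$. Since $E<p$, Taylor's formula expresses each $\widehat G_h$ as a $\kk$-linear combination of the
$(\partial_t^b\widehat G)(\tau)$ with $b\le E$. Hence $H_i\subset H'$.

It remains to see that $\delta H'\subset H'$. The commutator of $\delta(t)$ with an element of $K[t]$ lies in $K[t]$, and its
commutator with an element of $\cG\cup\{\partial_t\}$ lies in $\cG[t]$. Thus $[\delta(t),\cA]\subset\cA$. Using
$\delta(t)\widehat G=0$, we get
$$
\delta\bigl((Q\widehat G)(\tau)\bigr)=\bigl(\delta(t)Q\widehat G\bigr)(\tau)=\bigl([\delta(t),Q]\widehat G\bigr)(\tau),
$$
as required.
\end{proof}

\begin{lemm}\label{stable}
We have $H_{\nu+1}=H_\nu$.
\end{lemm}

\begin{proof}
Let $\beta_1,\ldots,\beta_g$ be as in Lemma \ref{basis}. It suffices to show that
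$\beta_1^{a_1}\cdots\beta_g^{a_g}H_0\subset H_\nu$ whenever $a_1+\cdots+a_g=\nu+1$.

Let $\ell\le M$ be the length of $\beta_i$. By Lemma \ref{CH}, there is a product of at most $2^{M+1}$ operators
$\exp(\eps\delta)$, with $\delta$ elementary, that modulo $\eps^p$ has the form
$$
\exp\bigl(\eps^\ell\beta_i+\eps^{\ell+1}\gamma_1+\eps^{\ell+2}\gamma_2+\cdots\bigr),\qquad \gamma_b\in\cG.
$$
By \eqref{large} we have $\ell a_i<p$. Let $R_i$ be the coefficient of $\eps^{\ell a_i}$ in this product. Expanding the single exponential gives
$$
R_i\equiv \beta_i^{a_i}/a_i!\pmod{\cU_{a_i-1}},
$$
where $\cU_{-1}=0$. Expanding the product instead shows that $R_i$ is a $\kk$-linear combination of operators $\delta_1^{b_1}\cdots\delta_q^{b_q}$, with
$q\le 2^{M+1}$ and $\delta_1,\ldots,\delta_q$ elementary. By Lemma \ref{step}, $R_i$ maps each $H_b$ into $H_{b+2^{M+1}E}$.

Therefore $R_1\cdots R_gH_0\subset H_{\lambda E}=H_\nu$. Since $R_1\cdots R_g$ is congruent modulo $\cU_\nu$ to a nonzero
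multiple of $\beta_1^{a_1}\cdots\beta_g^{a_g}$, the Lemma follows.
\end{proof}

\subsection{The equations}

\begin{proof}[Proof of Proposition \ref{equations}]
Let $I\subset K\otimes_\kk W$ be the annihilator of $H_\nu$. By Lemma \ref{jets} and \eqref{count}, $I\ne 0$.
By Lemma \ref{stable}, $H_\nu$ is stable under $\cG$. So $I$ is stable under $\cG$, acting on the coefficients of polynomials.

Take a nonzero $P\in I$ with the fewest monomials, scaled so that one coefficient is $1$. For $\delta\in\cG$, the
polynomial $\delta P\in I$ has fewer monomials, so it is zero. Thus $P$ has coefficients in $L$. Since $P$ is killed by $H_0$,
we have $P(t,x)=0$.

Now let $P_j\in L[t,X_1,\ldots,X_m,X_j]$ be a nonzero polynomial of least degree with $P_j(t,x)=0$. Its degree is at most $D<p$.
For every $\delta\in\Der_L(K)$,
\begin{equation}\label{chain}
\sum_{i\le m}\frac{\partial P_j}{\partial X_i}(t,x)\,\delta x_i+\frac{\partial P_j}{\partial X_j}(t,x)\,\delta x_j=0.
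\end{equation}
Suppose $\partial P_j/\partial X_j$ vanishes at $(t,x)$. Then by \eqref{indep}, so do all the $\partial P_j/\partial X_i$. By minimality,
all these derivatives are zero as polynomials. As $\deg P_j<p$, this gives $P_j\in L[t]$. Then $P_j=P_j(t,x)=0$, a contradiction.
\end{proof}

\begin{coro}\label{pclosed}
We have $\cG=\Der_L(K)$. Hence $K$ has a $p$-basis $b_1,\ldots,b_g$ over $L$, and the $\partial/\partial b_i$ form a basis of $\cG$.
\end{coro}

\begin{proof}
The $N-m$ equations \eqref{chain} define an $m$-dimensional subspace of $K(t)^N$. It contains $\theta(\cG(t))$, so it equals
$\theta(\cG(t))$. It also contains $\theta(\delta)$ for each $\delta\in\Der_L(K)$. Thus $\delta\in\cG(t)+\cF=\cG(t)$, and so $\delta\in\cG$.
The second statement follows because $K^p\subset L$.
\end{proof}

\section{Separability of the evaluation}

In this section, we show that the equations of $A$ vanish on a formal family of curves lying on the zero set of the $P_j$.
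This will give \eqref{goal}.

We define $p_0(N,e)$ to be the least integer larger than $M(\nu+1)$ and larger than the numbers
$$
\mathbf b\bigl(i,\,M,\,ND(E+1),\,M+1\bigr),\qquad 1\le i\le M,
$$
where $\mathbf b$ is the function in Theorem \ref{artin}. We assume $p\ge p_0(N,e)$.

\subsection{The algebraic leaf}

Let $J=\prod_{j>m}\partial P_j/\partial X_j$. By Proposition \ref{equations} and \eqref{indep}, we can choose $\tau\in\kk$ so that,
with $y=x(\tau)\in K^N$,
\begin{equation}\label{tau}
J(\tau,y)\ne 0,\ \text{ and the forms $\delta\mapsto\delta y_i$, $i\le m$, are independent on $\cG$.}
\end{equation}
Let $\Omega$ be an algebraic closure of $K$, and let
$$
\Lambda=(P_{m+1}=\cdots=P_N=0)\subset\Af^1_\Omega\times\Af^N_\Omega .
$$
It is smooth at $(\tau,y)$, and its completed local ring there is
$$
O=\Omega[[s,\xi_1,\ldots,\xi_m]],\qquad s=t-\tau,\quad \xi_i=X_i-y_i.
$$

\begin{lemm}\label{frobnbd}
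If $G\in\kk[X_1,\ldots,X_N]$ vanishes on $A$, then its image in $O$ lies in $(s^p,\xi_1^p,\ldots,\xi_m^p)$.
\end{lemm}

\begin{proof}
The ring $O'=L[t,X_1,\ldots,X_N,J^{-1}]/(P_{m+1},\ldots,P_N)$ is \'etale over $L[t,X_1,\ldots,X_m]$. So the partial derivatives in
$t,X_1,\ldots,X_m$ extend to derivations $D_0,D_1,\ldots,D_m$ of $O'$. Let $\rho:O'\to K(t)$ be the substitution $X=x$. For
$\phi\in O'$ and $\delta\in\cG$,
$$
\delta\rho(\phi)=\sum_{i=1}^m\rho(D_i\phi)\,\delta x_i,\qquad
\partial_t\rho(\phi)=\rho(D_0\phi)+\sum_{i=1}^m\rho(D_i\phi)\,\partial_tx_i.
$$
By \eqref{indep}, $\ker\rho$ is stable under $D_1,\ldots,D_m$, and then also under $D_0$. It contains $G$. Setting $t=\tau$, we find
that all iterated derivatives of $G$ vanish at $(\tau,y)$. Hence the expansion of $G$ in $O$ has no monomial with all exponents less than $p$.
\end{proof}

\subsection{A formal family of curves on the leaf}

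By Corollary \ref{pclosed},
$$
K\otimes_LK=K[u_1,\ldots,u_g]/(u_1^p,\ldots,u_g^p),\qquad u_i=1\otimes b_i-b_i\otimes 1,
$$
where $K$ acts through the first factor. For $\delta\in\cG$, we lift the derivation $1\otimes\delta$ to a $K$-linear derivation
$\tilde\delta$ of $K[u]$. Its value at $u=0$ is $\sum_i(\delta b_i)\,\partial/\partial u_i$. Modulo $(u_1^p,\ldots,u_g^p)$, the map
$\delta\mapsto\tilde\delta$ is $\kk$-linear and preserves Lie brackets.

Let $z^0\in K[u][t]^N$ be a lift of $1\otimes x$, of degree at most $e$ in $t$. Since the $P_j$ have coefficients in $L$,
$$
P_j(t,z^0)\equiv 0\pmod{(u)^p}.
$$
The coefficients of the powers of $t$ in the $P_j(t,z)$ are at most $N(E+1)$ polynomials, of degree at most $D$, in the $M$ coefficients
of $z$. By Theorem \ref{artin} and the choice of $p_0$, there is a $z\in\Omega[[u]][t]^N$, of degree at most $e$ in $t$, with
\begin{equation}\label{family}
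P_j(t,z)=0\ \text{ for all } j>m,\qquad z\equiv z^0\pmod{(u)^{M+1}}.
\end{equation}

At $u=0$ we have $z=x$ and $\partial z/\partial u_i=\partial x/\partial b_i$. These $g$ derivatives are linearly independent, because the
coefficients of $x$ generate $K$. Therefore
\begin{equation}\label{immersion}
\text{the coefficients of $z-x$ generate the maximal ideal of $\Omega[[u]]$.}
\end{equation}

Let $S=\Omega[[u,s]]$. By \eqref{family}, the substitution $X=z$ defines a local homomorphism $O\to S$. By \eqref{tau}, the images of
$s,\xi_1,\ldots,\xi_m$ are part of a system of coordinates of $S$. As $g-m=f$, we can write
\begin{equation}\label{two}
S=\Omega[[u]][[s]]=O[[w_1,\ldots,w_f]].
\end{equation}

\subsection{The family lies in $A$}

We call an ideal of $S$ {\sl doubly extended} if it is generated by elements of $\Omega[[u]]$, and is also generated by elements of $O$.

\begin{lemm}\label{derivations}
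A doubly extended ideal is stable under $\partial/\partial s$ and all the $\partial/\partial u_i$.
\end{lemm}

\begin{proof}
Write the ideal as $\fa S$, with $\fa\subset\Omega[[u]]$ an ideal. It consists of the series in $s$ with coefficients in $\fa$, so it is stable
under $\partial/\partial s$. Let $\cL$ be the set of $\Omega$-derivations of $\Omega[[u]]$ that preserve $\fa$. It is an
$\Omega[[u]]$-module, closed under the Lie bracket. We must show that it contains all derivations.

Let $\sum_h s^h\delta_h\in\cF\cap T[t]$, and put $\eta=\sum_h s^h\tilde\delta_h$. Then $\eta z^0\equiv 0$ modulo $(u)^p$, so
$\eta z\equiv0$ modulo $(u)^M$ by \eqref{family}. Using the coordinates $(s,\xi,w)$ of $S$, we define
$$
\eta'=\eta-\sum_{i\le m}(\eta\xi_i)\,\frac{\partial}{\partial\xi_i}.
$$
This derivation kills $O$, so it preserves $\fa S$. Since it kills $s$, we can expand it as $\sum_h s^h\eta_h$, where the
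$\eta_h$ are derivations of $\Omega[[u]]$. Then $\eta_h\in\cL$, and $\eta_h\equiv\tilde\delta_h$ modulo $(u)^M$.

Taking $\kk$-linear combinations, we see that for every elementary $\delta$, the derivation $\tilde\delta$ is congruent modulo $(u)^M$ to an element
of $\cL$. Each Lie bracket lowers the order of such a congruence by at most one. As the $\beta_i$ of Lemma \ref{basis} have length at most
$M$, each $\tilde\beta_i$ is congruent modulo $(u)$ to an element of $\cL$. The values of the $\tilde\beta_i$ at $u=0$ span the tangent space.
We conclude by Nakayama's lemma.
\end{proof}

\begin{lemm}\label{trivial}
The only doubly extended ideals are $0$ and $S$.
\end{lemm}

\begin{proof}
Let $\fr\ne S$ be doubly extended, and let $\fr_1=\fr^{[1/p]}$. By Lemma \ref{derivations} and Lemma \ref{root}(3), $\fr=\fr_1^{[p]}$. In
particular $\fr_1\ne S$. By \eqref{two} and Lemma \ref{root}(2), $\fr_1$ is again doubly extended. Repeating the argument, we find that
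$\fr$ lies in every power of the maximal ideal.
\end{proof}

The following is the only place where we use the degrees of the equations of $A$.

\begin{prop}\label{vanish}
If $G\in\kk[X_1,\ldots,X_N]$ vanishes on $A$ and $e\cdot\deg G<p$, then $G(z)=0$.
\end{prop}

\begin{proof}
Let $\fr\subset S$ be the Frobenius root of the ideal generated by $G(z)$. Since $G(z)$ comes from $O$, Lemma \ref{root}(2) shows that $\fr$ is
generated by elements of $O$. By Lemma \ref{frobnbd}, $\fr\ne S$.

On the other hand, $G(z)=\sum_{h<p}\Phi_h(u)s^h$ is a polynomial in $s$ of degree less than $p$. So its components in the coordinates $(u,s)$ are
the components of the series $\Phi_h(u)$. By Lemma \ref{root}(1), $\fr$ is generated by elements of $\Omega[[u]]$. Lemma \ref{trivial} now gives
$\fr=0$, and hence $G(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
By Proposition \ref{vanish}, $z$ is an $\Omega[[u]]$-point of $\cP_e(A)$. It specializes to the generic point $x$ of the component $Z$. Since
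$\Omega[[u]]$ is a domain, $z$ is a point of $Z$.

Consider the surjection
$$
\Omega[[u]]=S/(s)\lra S/(s,\xi_1,\ldots,\xi_m)=\Omega[[w_1,\ldots,w_f]].
$$
All the $z_i$ come from $O$, so this map sends $z(\tau)$ to $y$. We obtain an $\Omega[[w]]$-point of the geometric generic fiber
$\ev_\tau^{-1}(y)\subset Z_\Omega$, centered at $x$. By \eqref{immersion}, the completed local ring of this fiber at $x$ surjects onto $\Omega[[w]]$.
So the fiber has dimension at least $f$, which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
Let $A\subset\Af^{n+1}$ be the cone over $X$. The tuples of polynomials that represent members of the given component form an open subset of a component
$Z$ of $\cP_e(A)$. The map $\ev_0:Z\to A$ is dominant, and it is separable by Theorem \ref{sep}. So for a general member $\varphi$, the global sections of
$\varphi^*T_X$ generate its fiber at $0$. A vector bundle on $\PP^1$ with this property is globally generated.
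\end{proof}

\section{Lines on smooth hypersurfaces}

We now let $X=(\Psi=0)\subset\PP^n=\PP(V)$ be a smooth hypersurface of degree $d$. Let $B$ be a component of $F(X)$, let $U\to B$ be the universal line,
and let $Y\subset X$ be the image of $U$. We put
$$
r=\dim Y\quad\text{and}\quad c=n-1-r.
$$

\subsection{The degree of the Gauss map}

For $y\in Y_\sm$, let $\widehat T_yY\subset V$ be the affine tangent space. Let $\Gamma\subset Y$ be a projective curve meeting $Y_\sm$, with normalization
$\tilde\Gamma$. The Gauss map $y\mapsto\widehat T_yY$ extends to $\tilde\Gamma$, and defines a quotient bundle $\cQ_\Gamma$ of
$V\otimes\cO_{\tilde\Gamma}$ of rank $c+1$. We write $\gamma(\Gamma)=\deg\cQ_\Gamma$.

The first Lemma is \cite[Proposition 2.1]{Yu}, with separability as a hypothesis.

\begin{lemm}\label{upper}
Suppose $U\to Y$ is separable. Then there is a dense open $B^\circ\subset B$ such that every line $l\in B^\circ$ meets $Y_\sm$ and satisfies
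$$
\gamma(l)\le 2r-2-\dim B.
$$
\end{lemm}

\begin{proof}
Let $B^\circ$ be the image of the open set of points of $U$ over $B_\sm$ that map smoothly to $Y_\sm$. Let $l=\PP(V_l)\in B^\circ$. The kernel of
$V\otimes\cO_l\to\cQ_l$ contains $V_l\otimes\cO_l$. So we get an exact sequence
$$
0\lra N'\lra N_{l/\PP^n}=(V/V_l)\otimes\cO_l(1)\lra\cQ_l(1)\lra 0,
$$
in which $N'$ has rank $r-1$ and degree $r-1-\gamma(l)$. The sections of $N_{l/\PP^n}$ given by $T_lB$ are tangent to $Y$ along $l\cap Y_\sm$, so they
lie in $H^0(N')$. They generate $N'$ at a general point. Thus $H^1(N')=0$, and $\dim B\le h^0(N')=2r-2-\gamma(l)$.
\end{proof}

\begin{lemm}\label{cone}
Let $y\in Y_\sm$, and let $\Gamma\subset Y$ be a projective curve meeting $Y_\sm$. Suppose the line $l$ joining $y$ to a general point of $\Gamma$ lies in $Y$. Then
$\gamma(\Gamma)\le\gamma(l)\cdot\deg\Gamma$.
\end{lemm}

\begin{proof}
The joining lines form a $\PP^1$-bundle $\Sigma\to\tilde\Gamma$ with a morphism to $Y$. It has a section $\sigma_0$ contracted to $y$, and a section $\sigma_1$ mapping
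to $\Gamma$. Let $H$ be the pull back of the hyperplane class.

The Gauss map, followed by the Pl\"ucker embedding, is a rational map on the smooth surface $\Sigma$. It is given by a linear system in a divisor class $\Delta$. This system has finitely many
base points, none of them over $Y_\sm$. Since the map is constant on $\sigma_0$, we have $\Delta\cdot\sigma_0=0$. The degree of $\Delta$ on a general fiber is $\gamma(l)$.
The classes of $\sigma_0$ and of a fiber span the numerical classes on $\Sigma$, so $\Delta\equiv\gamma(l)H$. Therefore
$\gamma(\Gamma)\le\Delta\cdot\sigma_1=\gamma(l)\deg\Gamma$.
\end{proof}

\subsection{The dimension bound}

\begin{prop}\label{yu}
Suppose $U\to Y$ is separable and $\dim B\ge n-2$. Then $\dim B\le 2r-d-1$.
\end{prop}

\begin{proof}
Choose $l_0\in B^\circ$ and distinct points $y,y'\in l_0\cap Y_\sm$. The lines of $B$ through $y$ form a family of dimension at least $\dim B+1-r\ge c$ at $l_0$.
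A component of this family containing $l_0$ sweeps out a cone $C\subset Y$ of dimension at least $c+1$.

Choose a complement $V'$ of $\widehat T_{y'}Y$ in $\widehat T_{y'}X$. It has dimension $c$, and the derivatives $\partial_v\Psi$, for $v\in V'$, vanish at $y'$.
So there is a projective curve $\Gamma\subset C$ through $y'$ on which they all vanish.

Since $X$ is smooth and contains $Y$, the differential of $\Psi$ induces a surjection
$$
\cQ_\Gamma\lra\cO_{\tilde\Gamma}(d-1).
$$
Its kernel has rank $c$. The sections given by $V'$ lie in the kernel and generate it over $y'$. Hence the kernel has nonnegative degree, and
$$
\gamma(\Gamma)\ge(d-1)\deg\Gamma.
$$
The line $l$ joining $y$ to a general point of $\Gamma$ belongs to $B^\circ$, because $l_0$ does. By Lemmas \ref{cone} and \ref{upper},
$$
d-1\le\gamma(l)\le 2r-2-\dim B,
$$
which is the desired inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
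Take $p_0(n)=p_0(n+1,1)$, and let $A\subset V$ be the cone over $X$. The curves $v_0+tv_1$, where $v_0$ and $v_1$ span a line of $B$, form an open subset of a component $Z$ of $\cP_1(A)$.
By Theorem \ref{sep}, the map $v_0+tv_1\mapsto [v_0]$ from this open subset to $Y$ is separable. It factors through $U$, so $U\to Y$ is separable.
By Proposition \ref{yu}, either $\dim B\le n-3$, or
$$
\dim B\le 2r-d-1\le 2n-d-3.
$$
This holds for every component $B$, so \eqref{bound} follows.
\end{proof}

\subsection{Examples}\label{examples}

The first examples are classical. Let $X_d=(x_0^d+\cdots+x_n^d=0)$, with $p\nmid d$ and $n\ge 4$. Joining a point of $X_d$ on the line $x_2=\cdots=x_n=0$ to the points of
$X_d\cap(x_0=x_1=0)$ gives an $(n-3)$-dimensional family of lines.

When $d=p+1$, the polynomial $(a+tb)^d$ has only four terms. So $F(X_{p+1})$ is locally cut out by four equations, and it has dimension at least $2n-6>n-3$.
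The lines through a given point of $X_{p+1}$ are cut out by three equations in $\PP^{n-1}$, so lines cover $X_{p+1}$.

Now suppose $de=p+1$ and $d>n$. Raising the coordinates to the $e$-th power maps $X_{p+1}$ onto $X_d$, so $X_d$ is covered by degree $e$ morphisms from $\PP^1$. None of them is free,
because $K_{X_d}$ is nef. There are infinitely many primes $p\equiv-1 \pmod e$. Thus Corollary \ref{free} does not extend to $de=p+1$, whatever the constant $p_0$.

\medskip
Lastly, we show that a lower bound on $p$ is needed in Theorem \ref{sep}. Let $p\ge5$. From the binary expansion of $p$ we get integers $1=c_1<\cdots<c_h=p$, with
$h\le 2\log_2p+1$, such that for each $i\ge2$ we have $c_i=c_{i'}+c_{i''}$ for some $i',i''<i$. Let $A\subset\Af^{2h+2}$ be the graph of the $h$ functions
$$
w_0w_h-aw_0^2,\qquad w_0w_i-w_{i'}w_{i''}\quad(2\le i\le h)
$$
of the variables $(w_0,\ldots,w_h,a)$. It is defined by equations of degree at most $3$.

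A curve $(w+tv,\,a+tb)$ with $v_0\ne0$ lifts to a member of $\cP_1(A)$ exactly when $b=0$, $v_i=v_0\eps^{c_i}$ for $i\ge 1$, and $a=\eps^p$, where $\eps=v_1/v_0$.
These curves form an open subset of $\cP_1(A)$ with coordinates $(w,v_0,\eps)$. On it, $\ev_0=(w,\eps^p)$ is inseparable.
Hence any admissible constant satisfies $p_0(2h+2,1)>p$.

\section{Appendix}

We collect here three standard tools, in the form used above.

\subsection{Frobenius roots}\label{roots}

Let $S=\Omega[[v_1,\ldots,v_r]]$, where $\Omega$ is a perfect field of characteristic $p$. Each $\phi\in S$ can be written uniquely as
$$
\phi=\sum_{0\le\alpha_i<p}\phi_\alpha^p\,v^\alpha,\qquad\phi_\alpha\in S.
$$
We call the $\phi_\alpha$ the components of $\phi$. The following facts are well known (cf. \cite[Section 2]{BMS}).

\begin{lemm}\label{root}
Let $\fa\subset S$ be an ideal.
\begin{enumerate}
\item There is a smallest ideal $\fa^{[1/p]}$ among the ideals $\fb$ with $\fa\subset\fb^{[p]}$. In any coordinates, it is generated by the components of any set of generators of $\fa$.
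\item If $S'$ is a power series ring over $S$ in finitely many variables, then $(\fa S')^{[1/p]}=\fa^{[1/p]}S'$.
\item If $\fa$ is stable under all the $\partial/\partial v_i$, then $\fa=(\fa^{[1/p]})^{[p]}$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $\phi=\sum_i\psi_ib_i^p$, then $\phi_\alpha=\sum_i(\psi_i)_\alpha b_i$. So $\phi\in\fb^{[p]}$ if and only if all its components lie in $\fb$. This gives (1), and (2) follows from (1).

For (3), let $\phi\in\fa$. The derivative $\partial^\alpha\phi$ equals $\alpha!\,\phi_\alpha^p$ plus multiples of the $\phi_{\alpha'}^p$ with $|\alpha'|>|\alpha|$.
By descending induction on $|\alpha|$, every $\phi_\alpha^p$ lies in $\fa$.
\end{proof}

\subsection{Commutators of truncated exponentials}

Let $\cG$ be a Lie algebra of operators on a $\kk$-vector space. We work modulo $\eps^p$, and for $Y\in\eps\,\cG[\eps]$ we put $\exp Y=\sum_{i<p}Y^i/i!$.

\begin{lemm}\label{CH}
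Let $\delta_1,\ldots,\delta_\ell\in\cG$, with $\ell<p$, and let $\beta=[\delta_1,[\delta_2,\ldots,[\delta_{\ell-1},\delta_\ell]\ldots]]$. Then some product of $3\cdot2^{\ell-1}-2$ operators
$\exp(\pm\eps\delta_i)$ equals $\exp Y$, with $Y\in\eps^\ell\beta+\eps^{\ell+1}\cG[\eps]$.
\end{lemm}

\begin{proof}
The terms of degree less than $p$ in the Campbell-Hausdorff series are Lie polynomials with $p$-integral coefficients \cite{La}. So the Campbell-Hausdorff formula holds for
$\eps\,\cG[\eps]$ modulo $\eps^p$. It gives
$$
\exp(Y')\exp(Y)\exp(-Y')\exp(-Y)=\exp\bigl([Y',Y]+\cdots\bigr),
$$
where the omitted terms are Lie monomials of degree at least three that involve both $Y$ and $Y'$. We take $Y'=\eps\delta_1$ and use induction on $\ell$.
\end{proof}

\subsection{Uniform approximation}

We quote Artin's theorem \cite[Theorem 6.1]{Ar}; see also \cite{BDLD}. What matters for us is that the function does not depend on the field.

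\begin{theo}\label{artin}
There is an integer valued function $\mathbf b(g,M,D,c)$ with the following property. Let $\Omega$ be any field, and let $f_1,\ldots,f_q\in\Omega[Z_1,\ldots,Z_M]$ be polynomials whose degrees sum to at most $D$.
Suppose $z^0\in\Omega[u_1,\ldots,u_g]^M$ satisfies $f_i(z^0)\equiv0$ modulo $(u)^{\mathbf b(g,M,D,c)}$ for all $i$. Then there is a $z\in\Omega[[u_1,\ldots,u_g]]^M$ such that $f_i(z)=0$ for all $i$, and
$z\equiv z^0$ modulo $(u)^c$.
\end{theo}

\begin{thebibliography}{BDLD}

\bibitem[Ar]{Ar} M. Artin, {\em Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES {\bf 36} (1969), 23--58.

\bibitem[BDLD]{BDLD} J. Becker, J. Denef, L. Lipshitz and L. van den Dries, {\em Ultraproducts and approximation in local rings I}, Invent. Math. {\bf 51} (1979), 189--203.

\bibitem[Be1]{Be1} R. Beheshti, {\em Lines on projective hypersurfaces}, J. Reine Angew. Math. {\bf 592} (2006), 1--21.

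\bibitem[Be2]{Be2} R. Beheshti, {\em Hypersurfaces with too many rational curves}, Math. Ann. {\bf 360} (2014).

\bibitem[BMR]{BMR} R. Beheshti, S. Mukhopadhyay and E. Riedl, {\em Separable rational connectedness and $k$-plane sections of hypersurfaces}, arXiv:2512.15903.

\bibitem[BR]{BR} R. Beheshti and E. Riedl, {\em Linear subspaces of hypersurfaces}, Duke Math. J. {\bf 170} (2021); arXiv:1903.02481.

\bibitem[BMS]{BMS} M. Blickle, M. Musta\c{t}\u{a} and K. Smith, {\em Discreteness and rationality of $F$-thresholds}, Michigan Math. J. {\bf 57} (2008), 43--61.

\bibitem[BM]{BM} F. Bogomolov and M. McQuillan, {\em Rational curves on foliated varieties}, in Foliation Theory in Algebraic Geometry, Springer, 2016.

\bibitem[Bo]{Bo} J.-B. Bost, {\em Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES {\bf 93} (2001), 161--221.

\bibitem[Ca]{Ca} F. Campana, {\em Une version g\'eom\'etrique g\'en\'eralis\'ee du th\'eor\`eme du produit de Nadel}, Bull. Soc. Math. France {\bf 119} (1991).

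\bibitem[Co]{Co} A. Collino, {\em Lines on quartic threefolds}, J. London Math. Soc. (2) {\bf 19} (1979), 257--267.

\bibitem[De]{De} O. Debarre, {\em Lines on smooth hypersurfaces}, unpublished notes, 2003.

\bibitem[Ek]{Ek} T. Ekedahl, {\em Foliations and inseparable morphisms}, in Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. {\bf 46}, Part 2, 1987.

\bibitem[Hw]{Hw} J.-M. Hwang, {\em Log canonical thresholds of divisors on Fano manifolds of Picard number 1}, Compos. Math. {\bf 143} (2007).

\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, {\em Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. {\bf 36} (1992), 765--779.

\bibitem[LT]{LT} J. M. Landsberg and O. Tommasi, {\em On the Debarre-de Jong and Beheshti-Starr conjectures on hypersurfaces with too many lines}, Michigan Math. J. {\bf 59} (2010); arXiv:0810.4158.

\bibitem[La]{La} M. Lazard, {\em Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. {\bf 71} (1954), 101--190.

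\bibitem[Na]{Na} A. Nadel, {\em The boundedness of degree of Fano varieties with Picard number one}, J. Amer. Math. Soc. {\bf 4} (1991), 681--692.

\bibitem[STZ]{STZ} J. Starr, Z. Tian and R. Zong, {\em Weak approximation for Fano complete intersections in positive characteristic}, arXiv:1811.02466.

\bibitem[Yu]{Yu} C. Yu, {\em Dimensions of Fano schemes of lines on hypersurfaces}, arXiv:2610.38812.

\end{thebibliography}

\end{document}
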